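# Short proofs of the Jayanthan–Verma theorems on bigraded Rees algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayanthan and Verma expressed the difference between the Bhattacharya polynomial and the Bhattacharya function of two ideals as an Euler characteristic of local cohomology. They used this formula to characterize Cohen–Macaulay bigraded Rees algebras in dimension two. We give short, independent proofs of both theorems. The first is read off from one Koszul complex. The second follows from a length inequality and the depth lemma.

## 1. Introduction

Let $(A,\mathfrak m)$ be a Noetherian local ring of dimension $d$, and let $I,J$ be $\mathfrak m$-primary ideals. Write $\lambda$ for length. Order $\mathbb Z^2$ coordinatewise, and put $\varepsilon_1=(1,0)$, $\varepsilon_2=(0,1)$, $\mathbf 1=(1,1)$. For $n\in\mathbb Z^2$ set
$$F_n=I^{n_1}J^{n_2},\qquad B(n)=\lambda(A/F_n),$$
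where nonpositive powers of an ideal mean $A$. For $n\gg0$, that is, when both coordinates are large, $B$ agrees with the Bhattacharya polynomial [Bh]
$$P(r,s)=\sum_{i+j\le d}e_{ij}\binom ri\binom sj .$$
Let
$$R=A[It_1,Jt_2],\qquad R^*=R[t_1^{-1},t_2^{-1}]=\bigoplus_{n\in\mathbb Z^2}F_nt^n,\qquad R_{++}=(IJt_1t_2)R.$$

We prove both principal results of [JV]: the difference formula (Theorem 5.1 there) and its application (Theorem 6.3 there).

**Theorem A.** *For every $n\in\mathbb Z^2$, the modules $H^i_{R_{++}}(R^*)_n$ have finite length, and*
$$P(n)-B(n)=\sum_{i=0}^d(-1)^i\lambda\big(H^i_{R_{++}}(R^*)_n\big).$$

**Theorem B.** *Let $A$ be Cohen–Macaulay of dimension two. The following are equivalent.*

- **(1)** *$e_{10}=\lambda(A/I)$ and $e_{01}=\lambda(A/J)$.*
- **(1′)** *$e_{10}\ge\lambda(A/I)$ and $e_{01}\ge\lambda(A/J)$.*
- **(2)** *$P(n)=B(n)$ for all $n\ge0$.*
- **(3)** *The joint reduction number of $(I,J)$ is zero, $r(I)\le1$ and $r(J)\le1$.*
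- **(4)** *$R$ is Cohen–Macaulay.*

Condition (3) says that $IJ=aJ+bI$ for some $a\in I$, $b\in J$, and that $I^2=QI$ and $J^2=Q'J$ for some two-generated ideals $Q\subseteq I$, $Q'\subseteq J$. As usual, if $A/\mathfrak m$ is finite, (3) is read in $A[X]_{\mathfrak mA[X]}$. The proof in [JV] also needs an infinite residue field, and Remark 3 shows that this convention cannot be dropped.

### Previous proofs

For one ideal, Theorem A is due to Johnston and Verma [JoV] in nonnegative degrees and to Blancafort [Bl] in all degrees. Johnston and Verma note that their formula is implicit in work of Kirby and Mehran [KM]. For two ideals, [JV] proves the formula for $n\ge0$. Masuti, Sarkar and Verma [MSV1, Theorem 4.3] extend it to all degrees and to admissible filtrations for any number of ideals.

The simplest proofs of Theorem A known to me are those in [JV] and the survey [MSV2]. Both follow Blancafort and have four stages:

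1. Prove Serre's finiteness and vanishing theorems in the multigraded setting.
2. Prove the multigraded Grothendieck–Serre formula.
3. Compare the local cohomology of a graded ring with that of its nonnegative part.
4. Descend in degree through an associated graded ring.

The proof of Theorem B in [JV] uses Theorem A, a computation of $H^1_{R_{++}}$ by Ratliff–Rush closures, and superficial elements. It also quotes theorems of Verma [V], Huneke–Ooishi [Hu, O], Hyry [Hy] and Goto–Shimoda [GS]. The later extensions to filtrations [MSV1, SV] also work with local cohomology.

### What is new

The statements are known. The contribution is the two proofs.

**Theorem A.** The four stages are replaced by one elementary lemma: in a fixed degree, the direct system of Koszul cohomology modules is eventually constant. This fact is a standard consequence of Serre vanishing, but we prove it directly. Finiteness and the formula then follow together, in every degree. The complex we count is that of Kirby and Mehran, whose bigraded form appears in [JV, §4] for another purpose. The counting method goes back to Serre [S, Chapter IV] and [KM].

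**Theorem B.** We use no local cohomology, no superficial elements, and none of the four quoted theorems. We apply Northcott's length comparison [N] in two one-dimensional quotients of $A$ and intersect the two equality conditions. This gives all the equations in (3) at once. The same equations exhibit $R$, modulo one element, as an extension of $A[Jt_2]$ by a polynomial module, which gives (4).

We assume only textbook facts on Koszul complexes, depth and reductions [BH, HS].

## 2. Proof of Theorem A

Let $S$ be a Noetherian standard bigraded ring. Let $z_1,\dots,z_m$ generate the $S_0$-module $S_{\mathbf 1}$, so that they generate the ideal $S_{++}$. Let $M$ be a $\mathbb Z^2$-graded $S$-module. For a tuple $\mathbf k=(k_1,\dots,k_m)$ of positive integers, form the Koszul cochain complex
$$K(\mathbf k)=M\otimes_S\bigotimes_{j=1}^m\Big[S\xrightarrow{\ z_j^{k_j}\ }S(k_j\mathbf 1)\Big].$$
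The map $(1,z_j)$ on the $j$-th factor raises $k_j$ by one. The direct limit under these maps is the Čech complex, so
$$H^i_{S_{++}}(M)=\varinjlim H^i(K(\mathbf k)).$$

**Lemma 1.** *Suppose that $M_{\ge0}=\bigoplus_{n\ge0}M_n$ is finitely generated over $S$. There is an integer $c\ge0$ such that:*

*(a) $K(\mathbf k)_n$ is exact for all $\mathbf k$ and all $n\ge c\mathbf 1$;*

*(b) $H^i(K(k,\dots,k))_n\cong H^i_{S_{++}}(M)_n$ for all $i$, whenever $k\ge1$ and $n+k\mathbf 1\ge c\mathbf 1$.*

*Proof.* The Koszul cohomology of $z_1,\dots,z_m$ on $M_{\ge0}$ is finitely generated and killed by $S_{++}$. It therefore vanishes in all degrees $n\ge c\mathbf 1$, where $c\geq 0$ exceeds both coordinates of the degree of each generator. In these degrees the complexes for $M_{\ge0}$ and $M$ coincide. This proves (a) for $\mathbf k=(1,\dots,1)$.

Now fix $j$. Let $\mathbf k^+$ and $\mathbf k'$ be obtained from $\mathbf k$ by replacing $k_j$ with $k_j+1$ and with $1$, respectively. The mapping cone of $(1,z_j)$ is the direct sum of the contractible complex $[S\xrightarrow{1}S]$ and $[S\xrightarrow{z_j}S(\mathbf 1)](k_j\mathbf 1)$. Tensoring with the other factors gives an exact sequence
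$$H^{i-1}(K(\mathbf k'))_{n+k_j\mathbf 1}\to H^i(K(\mathbf k))_n\to H^i(K(\mathbf k^+))_n\to H^i(K(\mathbf k'))_{n+k_j\mathbf 1}.$$
Both $\mathbf k$ and $\mathbf k'$ have smaller sum than $\mathbf k^+$, so (a) follows by induction. By (a), the middle map is an isomorphism whenever $n+k_j\mathbf 1\ge c\mathbf 1$. This proves (b). ∎

*Proof of Theorem A.* Choose generators $a_1,\dots,a_m$ of $IJ$, adding zeros so that $m>d$ and $a_m=0$. Apply Lemma 1 with $S=R$, $z_j=a_jt_1t_2$ and $M=R^*$, noting that $M_{\ge0}=R$.

Fix $n$ and take $k$ large. The modules $H^i_{R_{++}}(R^*)_n$ are then the cohomology of
$$C:\quad 0\to F_n\to F_{n+k\mathbf 1}^{\oplus m}\to F_{n+2k\mathbf 1}^{\oplus\binom m2}\to\cdots\to F_{n+mk\mathbf 1}\to0 .$$
This is a subcomplex of the Koszul complex $D$ of $a_1^k,\dots,a_m^k$ on $A$.

The cohomology of $D$ is finitely generated and killed by an $\mathfrak m$-primary ideal, so it has finite length. The terms of $D/C$ have finite length. Hence the cohomology of $C$ has finite length.

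Let $\chi$ denote the alternating sum of the lengths of cohomology. Since $a_m=0$, the complex $D$ is the direct sum of a complex and its shift by one. So $\chi(D)=0$, and
$$\chi(C)=-\chi(D/C)=-\sum_{p=0}^m(-1)^p\binom mp B(n+pk\mathbf 1).$$
If $B$ is replaced by $P$, this sum is zero, because it is an $m$-th difference of a polynomial of degree less than $m$. Since $k$ is large, the replacement changes only the term $p=0$. Therefore
$$\chi(C)=P(n)-B(n).$$

It remains to see that the cohomology vanishes for $i>d$. The fibre ring $\Phi=\bigoplus_q (IJ)^q/\mathfrak m(IJ)^q$ has dimension $d$. Lift a homogeneous system of parameters of $\Phi$ to $A[IJt_1t_2]$. By Nakayama's lemma, these $d$ elements generate $R_{++}$ up to radical. So $H^i_{R_{++}}=0$ for $i>d$. ∎

## 3. Proof of Theorem B

Conditions (1), (1′), (2) and (4) are unchanged on passing to $A[X]_{\mathfrak mA[X]}$. So assume that $A/\mathfrak m$ is infinite. Put $I_1=I$, $I_2=J$ and $\Delta_iP(n)=P(n+\varepsilon_i)-P(n)$. Then $\Delta_1P(0)=e_{10}$, $\Delta_2P(0)=e_{01}$, and each $\Delta_i\Delta_jP$ is a constant.

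We need one familiar length count, a form of Huneke's fundamental lemma (compare [Hu, V] and [DM, §2]).

**Lemma 2.** *Let $K,L$ be ideals, let $x\in K$, $y\in L$ be a system of parameters, and let $F$ be an ideal of finite colength. Then*
$$\lambda\big(A/(xL+yK)F\big)\ \ge\ \lambda(A/(x,y))+\lambda(A/KF)+\lambda(A/LF)-\lambda(A/F),$$
*with equality if $F=A$.*

*Proof.* Consider the surjection
$$A/LF\oplus A/KF\to(x,y)/(xL+yK)F,\qquad (u,v)\mapsto xu+yv.$$
Since $x,y$ is a regular sequence, the kernel is generated by $(y,-x)$. This element is killed by $F$, so the kernel has length at most $\lambda(A/F)$. ∎

### Choice of elements

Choose $x_i,y_i\in I_i$ such that $(x_1x_2,\,y_1y_2)$ is a reduction of $IJ$. This is a *complete reduction* in the sense of Rees [R].

To see that one exists, note that $\Phi_1$ is spanned by the products $uv$ with $u\in I$, $v\in J$. A nonzero linear functional on $\Phi_1$ thus gives a nonzero bilinear form in $(u,v)$. Over an infinite field, finitely many such forms are simultaneously nonzero somewhere. So some product avoids any given finite set of primes not containing $\Phi_1$. Two successive choices give a system of parameters of $\Phi$.

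For all $i,j$, the ideal $(x_i,y_j)$ contains this reduction. Hence $x_i,y_j$ is a system of parameters, and so a regular sequence in either order. For $n\gg0$ we have
$$F_n=(x_1x_2,y_1y_2)F_{n-\mathbf 1}\subseteq x_iF_{n-\varepsilon_i}+y_jF_{n-\varepsilon_j}\subseteq F_n.$$
After shifting $n$, this reads
$$I_iI_jF_n=(x_iI_j+y_jI_i)F_n\qquad(n\gg0).\tag{3.1}$$
For $i=j$, the determinant trick shows that $(x_i,y_i)$ is a reduction of $I_i$. Lemma 2 with $F=F_n$, together with (3.1), gives
$$\lambda(A/(x_i,y_j))\le\Delta_i\Delta_jP.\tag{3.2}$$

Consider the condition that (3.1) already holds for $n=0$:
$$I_iI_j=x_iI_j+y_jI_i\qquad\text{for all }i,j\in\{1,2\}.\tag{$*$}$$
We prove
$$(1)\Leftrightarrow(1')\Rightarrow(*)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1).$$

### Step 1: $(1)\Leftrightarrow(1')\Rightarrow(*)$

Fix $i$ and put $\bar A=A/(x_i)$. Both $y_1$ and $y_2$ are nonzerodivisors on $\bar A$. Write $y^n=y_1^{n_1}y_2^{n_2}$. For $n\gg0$,
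$$\begin{aligned}
\Delta_iP(n)&=\lambda(A/I_iF_n)-\lambda(A/F_n)\\
&\le\lambda(\bar A/I_iF_n\bar A)\\
&\le\lambda(\bar A/y^nI_i\bar A)\\
&=\lambda(A/I_i)+\sum_j n_j\,\lambda(A/(x_i,y_j))\\
&\le\lambda(A/I_i)+\Delta_iP(n)-\Delta_iP(0).
\end{aligned}$$
The first inequality holds because $\bar A/I_iF_n\bar A$ is the cokernel of $x_i:A/F_n\to A/I_iF_n$. The second holds because $y^n\in F_n$. The third follows from (3.2).

Thus $\Delta_iP(0)\le\lambda(A/I_i)$ always holds, so (1) and (1′) are equivalent.

Under (1), all the inequalities are equalities, so $I_iF_n\bar A=y^nI_i\bar A$. In particular, $y^{n-\varepsilon_j}I_iI_j\bar A\subseteq y^nI_i\bar A$. Cancelling $y^{n-\varepsilon_j}$ gives
$$I_iI_j\subseteq(x_i)+y_jI_i.$$
The $x$'s and $y$'s play symmetric roles, so also
$$I_iI_j\subseteq x_iI_j+(y_j).$$
Any element of $I_iI_j$ can therefore be written as
$$x_iu+y_jv=x_iu'+y_jv'\qquad\text{with } v\in I_i,\ u'\in I_j.$$
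Then $u-u'\in(y_j):x_i=(y_j)\subseteq I_j$. Hence $u\in I_j$, which proves $(*)$.

### Step 2: $(*)\Rightarrow(4)$

In this step and the next, depths and dimensions of graded modules are taken at $\mathfrak M=(\mathfrak m,It_1,Jt_2)$. Recall that $\dim R_{\mathfrak M}=4$, and that $R$ is Cohen–Macaulay if and only if $R_{\mathfrak M}$ is. A graded module embeds in its localization at $\mathfrak M$.

There is an exact sequence
$$0\to N\to R/(x_1t_1)\to A[Jt_2]\to0,\qquad N=\bigoplus_{n\ge0}IF_n/x_1F_n.$$
Induction on $n_1+n_2$, using $(*)$, gives $IF_n=x_1F_n+y^nI$. So multiplication by $y^n$ maps $I/(x_1)$ onto $IF_n/x_1F_n$. It is also injective, because $y^n$ is a nonzerodivisor modulo $x_1$. Hence
$$N\cong\big(I/(x_1)\big)[Y_1,Y_2],$$
where the indeterminate $Y_j$ acts as $y_jt_j$. Thus $y_1t_1,\ y_2t_2,\ y_1$ is an $N$-regular sequence, and $\operatorname{depth}N\ge3$.

The same argument with $J$ alone, using $J^{s+1}=x_2J^s+y_2^sJ$, gives
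$$0\to\big(J/(x_2)\big)[Y_2]\to A[Jt_2]/(x_2t_2)\to A\to0.$$
Both ends have depth at least $2$, and $x_2t_2$ is a nonzerodivisor. So $\operatorname{depth}A[Jt_2]\ge3$. The first sequence now gives $\operatorname{depth}R/(x_1t_1)\ge3$. Since $x_1t_1$ is a nonzerodivisor, $\operatorname{depth}R\ge4$.

### Step 3: $(4)\Rightarrow(3)$

Let $T=R/(x_1t_1,\,y_2t_2)$, and let $T_+$ be its part of positive total degree, so that $T/T_+=A$. Put
$$w=x_1+y_2,\qquad Z=y_1t_1+x_2t_2.$$

We first show that $T_+/(w,Z)T_+$ has finite length. Let $\mathfrak p$ be a prime of $R$ in its support.

- The element $x_1y_2$ kills $T_+$. So $\mathfrak p$ contains the sum and the product of $x_1$ and $y_2$. It therefore contains both, and hence contains $\mathfrak m$.
- Since $\mathfrak p$ contains $x_1t_1$ and $y_2t_2$, it contains $(x_1x_2,y_1y_2)t_1t_2$, and hence $IJt_1t_2$. So it contains the sum and the product of $y_1t_1$ and $x_2t_2$, and therefore both. As $(x_i,y_i)$ is a reduction of $I_i$, it contains $It_1$ and $Jt_2$.

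Thus $\mathfrak p=\mathfrak M$, as required.

It follows that $\dim T_+\le2$ and $\dim T=2$. Since $R$ is Cohen–Macaulay of dimension $4$, the ring $T$ is Cohen–Macaulay. The depth lemma for $0\to T_+\to T\to A\to0$ gives $\operatorname{depth}T_+\ge2$. So $T_+$ is a Cohen–Macaulay module with system of parameters $w,Z$. Consequently $w$ is a nonzerodivisor on both $T_+$ and $T_+/ZT_+$.

But $w$ kills $T_{(1,1)}=IJ/(x_1J+y_2I)$, so this module is zero. The part of $T_+/ZT_+$ of total degree two is then
$$I^2/(x_1,y_1)I\ \oplus\ J^2/(x_2,y_2)J.$$
A power of $w$ kills this module, so it is zero too. This proves (3).

### Step 4: $(3)\Rightarrow(2)\Rightarrow(1)$

This step is the usual computation (compare [V]). Suppose that $K,L$ are $\mathfrak m$-primary and that $KL=aL+bK$ with $a\in K$, $b\in L$. Then $a,b$ is a system of parameters. Induction on $r$ gives $K^rL=a^rL+bK^r$. Induction on $s$ then gives
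$$K^rL^s=a^rL^s+b^sK^r\qquad(r,s\ge1).$$
By the equality case of Lemma 2,
$$\lambda(A/K^rL^s)=\lambda(A/K^r)+\lambda(A/L^s)+rs\,\lambda(A/(a,b)).\tag{3.3}$$
This also holds trivially when $r=0$ or $s=0$.

Assume (3). Apply (3.3) with $K=L=I$ and $s=1$. It shows that $B(r+1,0)-B(r,0)$ is a linear polynomial in $r$ for $r\ge0$. Hence $B(r,0)$ is a polynomial for $r\ge0$. The same holds for $B(0,s)$.

Now (3.3) with $K=I$ and $L=J$ shows that $B$ is a polynomial on all of $\mathbb N^2$. This polynomial must be $P$, which proves (2).

Finally, (2) gives $\Delta_iP(0)=B(\varepsilon_i)-B(0)=\lambda(A/I_i)$, which is (1). ∎

## 4. Remarks

These remarks are not used in the proofs.

**Remark 1 (other consequences of Lemma 1).** For finitely generated $M$, the lemma shows that each $H^i_{S_{++}}(M)_n$ is a finite $S_0$-module, and is zero for $n\gg0$. If $S_0$ is Artinian, take $m$ larger than the degree of the Hilbert polynomial $P_M$. For large $k$,
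$$\sum_i(-1)^i\lambda\big(H^i_{S_{++}}(M)_n\big)=\sum_p(-1)^p\binom mp\lambda(M_{n+pk\mathbf 1})=\lambda(M_n)-P_M(n).$$
This recovers [JV, Theorems 2.3 and 2.4]. Section 2 also works unchanged for any number of ideals.

**Remark 2 ("some" or "every" in (3)).** Assume (2). Let $a\in I_i$ and $b\in I_j$ satisfy (3.1) in place of $x_i,y_j$. As in (3.2), $\lambda(A/(a,b))\le\Delta_i\Delta_jP$. Lemma 2 then gives
$$\lambda\big(A/(aI_j+bI_i)\big)\le\Delta_i\Delta_jP+B(\varepsilon_i)+B(\varepsilon_j)=\lambda(A/I_iI_j).$$
So $I_iI_j=aI_j+bI_i$. Thus the equations in (3) hold for every joint reduction and every two-generated reduction.

**Remark 3 (finite residue fields).** We adapt a standard example from the theory of reductions [HS, Chapter 8]. Let $A=\mathbb F_2[[u,v]]$, $f=uv(u+v)$, $I=\mathfrak m$ and $J=(f)+\mathfrak m^4$.

The ideal $I^rJ^s$ starts in degree $r+3s$. For $0\le j\le s$, its part of degree $r+3s+j$ consists of the multiples of $f^{s-j}$. Hence
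$$B(r,s)=\binom{r+3s+1}2+3\binom{s+1}2\qquad(r,s\ge0),$$
and (2) holds.

Suppose that $IJ=aJ+bI$ with $a\in I$, $b\in J$. Lemma 2 gives $\lambda(A/(a,b))=13-1-9=3$. If $a\in\mathfrak m^2$, then $(a,b)\subseteq(a)+\mathfrak m^3$, which has colength at least $5$. Otherwise the linear form of $a$ divides $f$, so $(a,b)\subseteq(a)+\mathfrak m^4$, which has colength $4$. Both cases are impossible. So (3) must be read after extending the residue field.
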